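# A short derivation of the reaction times of monitoring schemes for ARMA time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the limit theorem of Aue, Dienes, Fremdt and Steinebach for the times at which residual-based CUSUM and Page's CUSUM procedures detect a mean break in an ARMA time series. Parameter estimation is dealt with by one application of the triangle inequality, and the detectors are expanded only at the stopping time and the time preceding it. Both procedures and all break regimes are covered by the same argument, which relies only on the Hájek–Rényi inequality and Donsker's theorem. The proof also corrects two constants in the published statement.

## 1. Introduction

A sequential change-point procedure inspects observations as they arrive and is judged largely by how quickly it reacts to a break. In the framework of Chu *et al.* [8], a model is fitted to a training sample of size $m$, and an alarm is raised when a detector first reaches a threshold. For the location model, Aue and Horváth [3] showed that the CUSUM stopping time is asymptotically normal if the break occurs early. Fremdt [10] admitted later breaks and included the detector of Page [14]. Procedures based on $U$-statistics were studied by Kirch and Stoehr [13], who did not treat Page's detector, and by Boniece *et al.* [7], whose break times are bounded or proportional to $m$.

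The result considered here is the main theorem of Aue *et al.* [2, Theorem 3.3], which concerns detectors built from ARMA residuals. Its published proof combines the residual decomposition of Yu [16], the coefficient bounds of Bai [4], the analysis of the null hypothesis in Dienes and Aue [9], and an exact computation of the drift. The first passage problem is then referred to [3] and [10]. The method of [10] starts from a Wiener approximation with a rate and studies the maximum of the weighted detector up to a specially constructed time.

None of these ingredients is needed below, for two reasons. First, the alarm is raised after $o(m)$ observations. Over such a horizon, estimation errors of order $m^{-1/2}$ can be added up in absolute value, so that no cancellation has to be tracked. Second, once the stopping time $\tau$ is known to first order, its limit law follows from the fact that the detector is below the threshold at $\tau-1$ and not below it at $\tau$.

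The second device is classical in sequential analysis. It rests on Anscombe's [1] treatment of random indices; see Bhattacharya and Mallik [5] and Gut [11]. The corresponding normal limit for a random walk crossing a concave boundary is due to Siegmund [15]. Solving a recursion for the residual errors is likewise standard, see [4, 16]. The contribution of this paper is to show that these ideas suffice for the whole theorem, including the non-normal limits for Page's CUSUM.

Section 2 describes the model and Section 3 states the results. The proofs are in Section 4.

## 2. The model

Let $Y_t=\mu_t+X_t$, where $(X_t\colon t\in\mathbb Z)$ is the causal solution of

$$
\phi(B)X_t=\theta(B)\varepsilon_t. \tag{2.1}
$$

Here $B$ is the backshift operator, and the polynomials $\phi(z)=1-\phi_1z-\dots-\phi_pz^p$ and $\theta(z)=1+\theta_1z+\dots+\theta_qz^q$ have no zeros in $|z|\le1$. As in [2, Section 5.3], $\varepsilon_t=\sigma z_t$ with $\sigma>0$ and independent, identically distributed $z_t$ of mean zero and variance one.

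The mean break alternative is

$$
H_A^\mu\colon\quad \mu_t=\mu_0\ \text{ for } t<m+k^*,\qquad \mu_t=\mu_0+\delta_m\ \text{ for } t\ge m+k^*,
$$

where $k^*\ge1$. The training sample $Y_{1-p},\dots,Y_m$ provides $\sqrt m$-consistent estimators of $\mu_0$, $\sigma$ and the coefficients of $\phi$ and $\theta$, which are marked by hats. The residuals are given by

$$
\hat\theta(B)\hat\varepsilon_t=\hat\phi(B)(Y_t-\hat\mu),\qquad t\ge1, \tag{2.2}
$$

with $\hat\varepsilon_t=0$ for $t\le0$. All limits are taken as $m\to\infty$.

## 3. Monitoring schemes and their large-sample properties

### 3.1. CUSUM and Page's CUSUM procedures

For $k\ge0$ and a fixed $\gamma\in[0,1/2)$, put

$$
D(k)=\sum_{t=m+1}^{m+k}\hat\varepsilon_t-\frac km\sum_{t=1}^m\hat\varepsilon_t,
\qquad
g_\gamma(m,k)=\sqrt m\Big(1+\frac km\Big)\Big(\frac k{m+k}\Big)^\gamma .
$$

The two stopping times are

$$
\begin{aligned}
\tau_\mu&=\min\{k\ge1\colon |D(k)|\ge c\hat\sigma g_\gamma(m,k)\},\\
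\tau_\mu^P&=\min\Big\{k\ge1\colon \max_{0\le j\le k}|D(k)-D(j)|\ge c\hat\sigma g_\gamma(m,k)\Big\}.
\end{aligned}
$$

The constant $c>0$ is arbitrary. In particular, it may be the critical value of either procedure.

### 3.2. Limiting delay times for mean breaks

The break produces the drift $\Delta_m^\mu=\delta_m\phi(1)/\theta(1)$ in the residuals. The conditions of [2] on a drift sequence $\Delta_m$ read as follows.

**Assumption 3.1.** (a) $k^*=\lfloor\vartheta m^\beta\rfloor$ for some $\vartheta>0$ and $\beta\in[0,1)$; (b) $\sqrt m|\Delta_m|\to\infty$; (c) $\Delta_m=O(1)$.

With $\Gamma_m=|\Delta_m|m^{\gamma-1/2}(k^*)^{1-\gamma}$, the three regimes of [2] are

$$
\text{(i) }\Gamma_m\to0,\qquad \text{(ii) }\Gamma_m\to C_1\in(0,\infty),\qquad \text{(iii) }\Gamma_m\to\infty .
$$

Set $d=0$ in case (i) and $d=1$ in case (iii). In case (ii), let $d=d_1$ be the solution in $(0,1)$ of

$$
d_1=1-\frac{c\sigma}{C_1}d_1^{1-\gamma}. \tag{3.1}
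$$

For a standard Brownian motion $W$, define

$$
\Psi(u)=P\Big(\max_{1-d\le x\le1}W(x)\le u\Big). \tag{3.2}
$$

By the reflection principle, $\Psi$ is the distribution function of $\sqrt d\,|N_1|+\sqrt{1-d}\,N_2$, where $N_1,N_2$ are independent standard normal variables. It is therefore continuous. It equals the standard normal distribution function $\Phi$ in case (i), and $(2\Phi-1)_+$ in case (iii).

Let $a_m$ and $b_m$ be determined by

$$
a_m=\Big(\frac{c\sigma m^{1/2-\gamma}}{|\Delta_m|}+\frac{k^*}{a_m^\gamma}\Big)^{1/(1-\gamma)},
\qquad
b_m=\frac{\sigma\sqrt{a_m}}{|\Delta_m|}\Big(1-\gamma\Big(1-\frac{k^*}{a_m}\Big)\Big)^{-1}. \tag{3.3}
$$

The first equation prescribes a positive value for $(a_m-k^*)/a_m^\gamma$. It has exactly one positive solution, because $(x-k^*)/x^\gamma$ increases strictly from $0$ to $\infty$ on $[k^*,\infty)$.

**Theorem 3.1.** *Suppose that $H_A^\mu$ holds in the model of Section 2 and that $\Delta_m=\Delta_m^\mu$ satisfies Assumption 3.1. Then, for all real $u$,*

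*(a) in each of the cases (i)–(iii),*

$$
P\Big(\frac{\tau_\mu^P-a_m}{b_m}\le u\Big)\to1-\Psi(-u);
$$

*(b) whether or not one of these cases applies,*

$$
P\Big(\frac{\tau_\mu-a_m}{b_m}\le u\Big)\to\Phi(u).
$$

This is Theorem 3.3 of [2] with two corrections, both of which are necessary.

First, the factor $\sigma$ in (3.1) and in the equation for $a_m$ is present in [10] but missing in [2]. For $\gamma=0$, omitting it shifts the centering by $c(1-\sigma)\sqrt m/|\Delta_m|$ and leaves the order of $b_m$ unchanged. Since $a_m=o(m)$, as shown below, the standardized stopping times then diverge unless $\sigma=1$.

Second, in case (ii) the supremum is taken over $(d_1,1)$ in [2] and in the arXiv version of [10]. With $d_1$ defined by (3.1), the correct interval is $(1-d_1,1)$. The two suprema have means $\sqrt{2(1-d_1)/\pi}$ and $\sqrt{2d_1/\pi}$, so their laws agree only if $d_1=1/2$. As a check, (3.2) approaches case (i) as $C_1\to0$ and case (iii) as $C_1\to\infty$, whereas the printed formula interchanges these limits.

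The proof needs no moments beyond the second, and it uses Assumption 3.1(a) only through $k^*=o(m)$. Identical distribution of the innovations enters only through Donsker's theorem. Any independent innovations with mean zero and variance $\sigma^2$ that obey this theorem on the monitoring period are therefore covered as well.

### 3.3. Limiting delay times for squared residuals

The same argument applies to the stopping times $\tau_\xi$ and $\tau_\xi^P$ of [2]. These are obtained from $\tau_\mu$ and $\tau_\mu^P$ by replacing $\hat\varepsilon_t$ with $\hat\varepsilon_t^2$, and $\hat\sigma$ with an estimator $\hat\eta$ of $\eta=\{\operatorname{Var}(\sigma^2z_1^2)\}^{1/2}$.

Besides $H_A^\mu$, consider the scale alternative $H_A^\sigma$, under which $\delta_m=0$ and $\varepsilon_t=\sigma_Az_t$ for $t\ge m+k^*$. Here $\sigma_A$ may depend on $m$. Under $H_A^\mu$, put $\sigma_A=\sigma$.

**Theorem 3.2.** *Suppose that $H_A^\mu$ or $H_A^\sigma$ holds, that $0<\eta<\infty$, and that $\Delta_m=(\Delta_m^\mu)^2+\sigma_A^2-\sigma^2$ satisfies Assumption 3.1 and one of (i)–(iii). Define $d$, $a_m$ and $b_m$ with $\eta$ in place of $\sigma$. If*

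$$
\hat\eta-\eta=o_P\big((a_m/m)^{1/2-\gamma}\big)
\quad\text{and}\quad
\operatorname{Var}\big((\sigma_Az_1+\Delta_m^\mu)^2\big)\to v^2\eta^2
$$

*for some $v\ge0$, then*

$$
\frac{a_m-\tau_\xi^P}{b_m}\Rightarrow\sqrt d\,|N_1|+v\sqrt{1-d}\,N_2,
\qquad
\frac{a_m-\tau_\xi}{b_m}\Rightarrow\sqrt d\,N_1+v\sqrt{1-d}\,N_2 .
$$

Theorems 3.4 and 3.5 of [2] assert that the limits are those of Theorem 3.1. This is so in case (iii) and whenever $v=1$, which includes all shrinking breaks. Otherwise the post-break variance enters the limit, as it does for the procedures in [13].

The condition on $\hat\eta$ holds for every $\sqrt m$-consistent estimator. Consistency alone, as assumed in [2], is not enough. Indeed, for $\gamma=0$ and fixed $\zeta>0$, the choice $\hat\eta=(1+\zeta)\eta$ amounts to a change of $c$ and makes the standardized stopping times diverge. The divergence persists if $\zeta\to0$ slowly enough.

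## 4. Proofs

### 4.1. Preliminaries

Two standard facts are used for partial sums $S_k$ of independent centered variables with variances $s_k^2$. The Hájek–Rényi inequality [12] gives

$$
P\Big(\max_{1\le k\le n}k^{-\gamma}|S_k|\ge x\Big)\le x^{-2}\sum_{1\le k\le n}s_k^2k^{-2\gamma},\qquad x>0 .
$$

For bounded variances, this maximum is thus $O_P(n^{1/2-\gamma})$. Donsker's theorem [6] states that $S_{\lfloor nx\rfloor}/(s_1\sqrt n)\Rightarrow W(x)$ in the Skorokhod space on $[0,2]$ if the summands are identically distributed.

From now on, the index $m$ is dropped from $a_m$, $b_m$, $\delta_m$ and $\Delta_m$. Define $R_k$ by

$$
D(k)=\Delta(k-k^*)_++S_k+R_k,\qquad S_k=\sum_{t=m+1}^{m+k}\varepsilon_t. \tag{4.1}
$$

The ARMA structure is needed only for the following lemma.

**Lemma 4.1.** *Under the assumptions of Theorem 3.1, if $n\to\infty$ and $n/m\to0$, then*

$$
\max_{1\le k\le n}k^{-\gamma}|R_k|=o_P(n^{1/2-\gamma}).
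$$

*Proof.* By $\sqrt m$-consistency, it suffices to fix $K$ and to work on the event $A$ that all estimation errors are at most $Km^{-1/2}$ in absolute value. Write $\|U\|_s=(\mathrm E[|U|^s1_A])^{1/s}$. Below, $m$ is large, and $C$ denotes constants that do not depend on $m$ or the time indices.

Let $I_t=1\{t>m+k^*\}$ and $e_t=\hat\varepsilon_t-\varepsilon_t-\Delta I_t$. Since $Y_t=\mu_0+\delta I_{t+1}+X_t$, equations (2.1) and (2.2) give, for $t\ge1$,

$$
\begin{aligned}
\hat\theta(B)e_t={}&(\hat\phi-\phi)(B)X_t-(\hat\theta-\theta)(B)\varepsilon_t+\hat\phi(1)(\mu_0-\hat\mu)\\
&+\big[\delta\hat\phi(B)I_{t+1}-\Delta\hat\theta(B)I_t\big].
\end{aligned}
$$

The first three terms on the right have $\|\cdot\|_2$-norm at most $Cm^{-1/2}$. The bracket is bounded on $A$, because $\Delta$ and hence $\delta$ are bounded, and it vanishes for $t<m+k^*$. For $t>m+k^*+p+q$, it equals $\delta\hat\phi(1)-\Delta\hat\theta(1)$. This is $O(m^{-1/2})$ on $A$, since $\delta\phi(1)=\Delta\theta(1)$.

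Move the initial values $e_t=-\varepsilon_t$, $t\le0$, to the right-hand side. This affects only the first $q$ equations. The resulting right-hand sides $w_t$ satisfy $\|w_t\|_2\le Cm^{-1/2}$, except for at most $p+2q+1$ indices, at which $\|w_t\|_2\le C$. The solution of the recursion is

$$
e_t=\sum_{j=0}^{t-1}\hat\psi_jw_{t-j},\qquad\text{where}\quad \frac1{\hat\theta(z)}=\sum_{j\ge0}\hat\psi_jz^j .
$$

Choose $\rho\in(0,1)$ such that $\theta$ has no zero in $|z|\le1/\rho$. On $A$, $|\hat\theta|$ is uniformly bounded away from zero on this disc, so Cauchy's estimate gives $|\hat\psi_j|\le C\rho^j$. By the triangle inequality,

$$
\|e_t\|_2\le Cm^{-1/2}+r_t,\qquad \sum_{t\ge1}r_t\le C, \tag{4.2}
$$

where $r_t$ is the sum of $C\rho^{t-s}$ over the exceptional indices $s\le t$.

Now $R_0=0$ and

$$
R_k-R_{k-1}=e_{m+k}-\frac1m\sum_{t=1}^m\varepsilon_t-\frac1m\sum_{t=1}^me_t ,
$$

so that $\|R_k-R_{k-1}\|_1\le Cm^{-1/2}+r_{m+k}$. Consequently,

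$$
\Big\|\max_{1\le k\le n}\frac{|R_k|}{k^\gamma}\Big\|_1
\le\sum_{1\le k\le n}\frac{\|R_k-R_{k-1}\|_1}{k^\gamma}
\le C\Big(\frac{n^{1-\gamma}}{\sqrt m}+1\Big)=o(n^{1/2-\gamma}). \tag{4.3}
$$

Markov's inequality completes the proof. ∎

### 4.2. Proof of the result in Section 3.2

Replacing $D$ with $-D$ changes neither detector, so assume $\Delta>0$. Let $T(k)$ be either detector and $\tau$ its stopping time. Put

$$
L(x)=\Delta(x-k^*)_+,\qquad h(x)=c\sigma m^{1/2-\gamma}x^\gamma,\qquad G(k)=c\hat\sigma g_\gamma(m,k).
$$

The definition of $a$ says that $L(a)=h(a)$.

*Step 1: Orders of magnitude.* Since $a>k^*\ge1$, one has $a\ge c\sigma m^{1/2-\gamma}/\Delta\to\infty$, and so $b\to\infty$. Moreover,

$$
\frac am=\frac{k^*}m+\frac{c\sigma}{\sqrt m\Delta}\Big(\frac am\Big)^\gamma\le o(1)\Big(1+\frac am\Big),
$$

whence $a/m\to0$. With $\lambda=(a/m)^{1/2-\gamma}\to0$, it follows that

$$
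\Delta\sqrt a\ge\frac{h(a)}{\sqrt a}=\frac{c\sigma}\lambda\to\infty. \tag{4.4}
$$

Both $m^{-1/2}$ and $a/m$ are $o(\lambda)$. Hence, uniformly in $1\le k\le2a$,

$$
\frac{G(k)}{h(k)}=\frac{\hat\sigma}\sigma\Big(1+\frac km\Big)^{1-\gamma}=1+o_P(\lambda),
\qquad G(k)=h(k)+o_P(\sqrt a). \tag{4.5}
$$

Let $V_k=S_k+R_k$, so that $D(k)=L(k)+V_k$. Lemma 4.1 and the two facts preceding it yield

$$
\max_{1\le k\le2a}\frac{|V_k|}{h(k)}=O_P(\lambda),
\qquad
\frac{V_{\lfloor ax\rfloor}}{\sigma\sqrt a}\Rightarrow W(x)\quad\text{on }[0,2]. \tag{4.6}
$$

In particular, $M=\max_{k\le2a}|V_k|=O_P(\sqrt a)$. Because the limit has continuous paths, any random indices $i,j\in[0,2a]$ satisfy

$$
V_i-V_j=o_P(\sqrt a)\qquad\text{if } i-j=o_P(a). \tag{4.7}
$$

*Step 2: The stopping time to first order.* As $L$ is nondecreasing and $L(0)=0$, both detectors satisfy $|T(k)-L(k)|\le2\max_{j\le k}|V_j|$. Since $h$ is nondecreasing, (4.5) and (4.6) give

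$$
\frac{T(k)-G(k)}{h(k)}=\frac{L(k)}{h(k)}-1+o_P(1)\qquad\text{uniformly in }1\le k\le2a. \tag{4.8}
$$

The function $L(x)/x$ is nondecreasing and $L(a)=h(a)$. Thus $L(k)/h(k)$ is at most $(k/a)^{1-\gamma}$ for $k\le a$, and at least $(k/a)^{1-\gamma}$ for $k\ge a$. For every $\zeta\in(0,1)$, it follows that $(1-\zeta)a<\tau\le\lceil(1+\zeta)a\rceil$ with probability tending to one.

Taking $k=\tau$ in (4.8) also shows that $L(\tau)\ge(1+o_P(1))h(\tau)$. Let $\nu$ stand for either $\tau$ or $\tau-1$. By (4.4) and $L(\tau-1)\ge L(\tau)-\Delta$,

$$
\nu/a\overset{P}{\to}1,\qquad L(\nu)/\sqrt a\overset{P}{\to}\infty .
$$

One may therefore work on the event that $k^*<\nu\le2a$ and $L(\nu)>3M$, whose probability tends to one.

*Step 3: The detector at time $\nu$.* It will be shown that

$$
T(\nu)=\Delta(\nu-k^*)+\sigma\sqrt a\,Z_m+o_P(\sqrt a), \tag{4.9}
$$

where

$$
\sigma\sqrt a\,Z_m=
\begin{cases}
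V_{\lfloor a\rfloor}&\text{for the CUSUM},\\[2pt]
V_{\lfloor a\rfloor}-\min_{0\le j\le k^*}V_j&\text{for Page's CUSUM}.
\end{cases}
$$

On the event just described, $D(\nu)>2M$. For the CUSUM, this gives $T(\nu)=D(\nu)$, and (4.9) follows from (4.7).

For Page's CUSUM, note that $D(j)-D(\nu)\le2M<D(\nu)-D(0)$ for all $j\le\nu$. Hence $T(\nu)=D(\nu)-D(J)$, where $J$ is the first minimizer of $D$ on $\{0,\dots,\nu\}$. From $D(J)\le D(0)=0$ one gets $L(J)\le M$. Thus $(J-k^*)_+\le M/\Delta=o_P(a)$ by (4.4), and (4.7) yields

$$
\min_{0\le j\le k^*}V_j\ \ge\ D(J)\ \ge\ V_J\ =\ V_{J\wedge k^*}+o_P(\sqrt a)\ \ge\ \min_{0\le j\le k^*}V_j+o_P(\sqrt a).
$$

Together with $V_\nu=V_{\lfloor a\rfloor}+o_P(\sqrt a)$, this proves (4.9).

*Step 4: Linearization.* The function $\Delta(x-k^*)-h(x)$ vanishes at $x=a$ and has derivative

$$
\Delta\Big[1-\gamma\Big(1-\frac{k^*}a\Big)\Big(\frac xa\Big)^{\gamma-1}\Big].
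$$

The bracket is at least $1/2$ at $x=a$. For $x$ between $a$ and $\nu$, the derivative is therefore $(1+o_P(1))\sigma\sqrt a/b$. The mean value theorem, (4.5) and (4.9) give

$$
\frac{T(\nu)-G(\nu)}{\sigma\sqrt a}=(1+o_P(1))\frac{\nu-a}b+Z_m+o_P(1).
$$

The left-hand side is nonnegative for $\nu=\tau$ and negative for $\nu=\tau-1$. Since $Z_m=O_P(1)$ and $b\to\infty$, these two inequalities imply

$$
\frac{\tau-a}b=-Z_m+o_P(1). \tag{4.10}
$$

*Step 5: The limit laws.* For the CUSUM, $Z_m\Rightarrow W(1)$ by (4.6), which proves (b).

For (a), rewrite $L(a)=h(a)$ as

$$
\frac{(k^*/a)^{1-\gamma}}{1-k^*/a}=\frac{\Gamma_m}{c\sigma}.
$$

The map $y\mapsto y^{1-\gamma}/(1-y)$ is an increasing homeomorphism from $[0,1]$ onto $[0,\infty]$. Hence $k^*/a\to d$ in each of the three cases. By (4.6) and (4.7),

$$
Z_m\Rightarrow W(1)-\min_{0\le x\le d}W(x)=\max_{1-d\le x\le1}\big[W(1)-W(1-x)\big].
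$$

The process $W(1)-W(1-x)$ is a standard Brownian motion on $[0,1]$, so the limit has the continuous distribution function $\Psi$. Part (a) now follows from (4.10). ∎

### 4.3. Proof of the result in Section 3.3

Put $\tilde\varepsilon_t=\sigma z_t$ for $t\le m+k^*$, and $\tilde\varepsilon_t=\sigma_Az_t+\Delta_m^\mu$ afterwards. Then $\mathrm E\tilde\varepsilon_t^2=\sigma^2+\Delta I_t$.

The derivation of (4.2) requires of the break and the innovations only that $\delta$, $\mathrm EX_t^2$ and $\mathrm E\varepsilon_t^2$ be bounded. It therefore applies to $\hat\varepsilon_t-\varepsilon_t-\Delta_m^\mu I_t$ under both alternatives. This variable equals $\hat\varepsilon_t-\tilde\varepsilon_t$ except at $t=m+k^*$, where the difference can be absorbed into $r_t$. The Cauchy–Schwarz inequality then gives

$$
\|\hat\varepsilon_t^2-\tilde\varepsilon_t^2\|_1\le C(m^{-1/2}+r_t).
$$

Decompose the CUSUM of the squared residuals as in (4.1), with $\tilde\varepsilon_t^2-\mathrm E\tilde\varepsilon_t^2$ in the role of $\varepsilon_t$ and $\hat\varepsilon_t^2-\tilde\varepsilon_t^2$ in the role of $e_t$. The estimate (4.3) holds unchanged.

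The new summands of $S_k$ are independent linear combinations of $z_t$ and $z_t^2-1$. Their coefficients are bounded and change only at the break. Pass to any subsequence along which these coefficients converge, and recall that $k^*/a\to d$. The Hájek–Rényi inequality and Donsker's theorem for the vectors $(z_t,z_t^2-1)$ give (4.6), with $\eta$ in place of $\sigma$ and with the continuous, symmetric limit

$$
W_v(x)=W(x\wedge d)+v\,[W(x)-W(x\wedge d)].
$$

This limit does not depend on the subsequence. The assumption on $\hat\eta$ gives (4.5), so Steps 2–4 again lead to (4.10). The limit of $Z_m$ is $W_v(1)$ for the CUSUM and

$$
\Big[W(d)-\min_{0\le x\le d}W(x)\Big]+v\,[W(1)-W(d)]
$$

for Page's CUSUM. The two brackets are independent and are distributed as $\sqrt d\,|N_1|$ and $\sqrt{1-d}\,N_2$. This proves Theorem 3.2. ∎
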